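\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Old}{Theorem}
\renewcommand{\theOld}{\Alph{Old}}
\newtheorem{Lem}{Lemma}
\newtheorem*{Mainlem}{Main Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gad}{\mathfrak g_{\mathrm{ad}}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\vv}{\mathfrak v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\title[Subnormal subgroups of reductive groups]{Relative commutator subgroups and\\ subnormal subgroups in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

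\begin{document}

\begin{abstract}
Let $G$ be a reductive group of isotropic rank $\ge2$ over a commutative ring $R$, with irreducible root system and invertible structure constants. We show that the standard commutator formula holds for an \emph{arbitrary} subgroup $H\le G(R)$ once five commutators are taken: the group $[H,E(R,J_1),\dots,E(R,J_5)]$ depends only on the ideals $J_i$ and the level $I$ of $H$. It follows that a subnormal subgroup of defect $d$ and level $I$ contains $E(R,I^{f(d)})$ for some function $f$. Our main result determines the best possible $f$ up to a factor independent of $d$ and $R$. It grows like $2^d$ for rings in which $2$ is invertible, and like $(1+\sqrt2)^d$ for arbitrary rings. This is new even for $\GL(n,R)$, where the best known bound was $(4^d-1)/3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring with $1$, and let $G$ be a reductive group scheme over $R$ whose geometric fibres have a common irreducible root system $\Phi$. Suppose that $G$ has opposite proper parabolic subgroups $P^{\pm}$, with unipotent radicals $U^{\pm}$. The groups $U^\pm(R)$ generate the \emph{elementary subgroup} $E(R)$.

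For an ideal $I\unlhd R$, let $G(R,I)$ and $U^\pm(I)$ be the kernels of reduction modulo $I$. The \emph{relative elementary subgroup} $E(R,I)$ is the normal closure of $U^\pm(I)$ in $E(R)$. The \emph{full congruence subgroup} $C(R,I)$ is the preimage of $\Gad(R,I)$, where $\Gad$ is the adjoint group. The \emph{level} of a subgroup $H$ is the least ideal $I$ with $H\le C(R,I)$.

The following assumption is in force throughout.

\smallskip
(*) For every maximal ideal $\m$, the derived group of $G_{R_\m}$ contains $\mathbb G_m^2$. If $\Phi=\mathrm B_l,\mathrm C_l,\mathrm F_4$, then $2\in R^*$. If $\Phi=\mathrm G_2$, then $6\in R^*$.
\smallskip

It is stable under base change. It holds for $\GL(n,R)$, $n\ge 3$, and for all simply laced Chevalley groups of rank $\ge2$, with no restriction on $R$. We build on two results of the absolute theory. The first is due to Petrov and Stavrova \cite{PS}. The second combines theorems of Kulikova and Stavrova \cite{KS} and of Stavrova and Stepanov \cite{SS}.

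\begin{Old}\label{A}
The group $E(R)$ does not depend on $P^\pm$ and is normal in $G(R)$.
\end{Old}

\begin{Old}\label{B}
Assume that the derived group of $G$ contains $\mathbb G_m^2$ over $R$ itself. Then the centraliser of $E(R)$ in $G(R)$ is $C(R,0)$, and every subgroup of level $I$ normalised by $E(R)$ contains $E(R,I)$.
\end{Old}

For Chevalley groups, Vavilov and Zhang \cite{VZ} showed that the two sides of the standard commutator formula
$$[C(R,I),E(R,J)]=[E(R,I),E(R,J)]$$
of \cite{You,HVZ} do not change when the relative elementary subgroups are replaced by the much smaller groups generated by root unipotents of the same level. They name, as the main motivation for this line of work, the description of subgroups normalised by $E(R,J)$. This is the key to the description of subnormal subgroups, see Problems 4 and 5 in \cite{HVZ}. The model is the following result.

\begin{Old}\label{C}
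Let $n\ge3$. A subgroup of $\GL(n,R)$ of level $I$ which is normalised by $E(n,R,J)$ contains $E(n,R,IJ^4)$. Hence a subnormal subgroup of defect $d$ and level $I$ contains $E(n,R,I^{f(d)})$, where $f(d)=(4^d-1)/3$.
\end{Old}

The exponent in the first claim was $7$ in the work of Wilson \cite{W} (for $n\ge4$). After work of Bak \cite{Bak}, it was lowered to $6$ by Vaserstein \cite{V86}, to $5$ by Vavilov \cite{Vav}, and to $4$ by Vaserstein \cite{V90}. Each of these steps lowered the base of the exponential $f$. For other classical groups see \cite{Z,You12,Pr}. A paper by Vavilov and Zhang on subnormal subgroups of Chevalley groups is listed in the bibliography of \cite{HVZ2}; we have not seen it.

Our first result says that, in a long enough commutator, $C(R,I)$ can be replaced by any subgroup of the same level.

\begin{The}\label{T1}
Let $H$ be an arbitrary subgroup of $G(R)$, let $I$ be its level, and let $J_1,\dots,J_m$ be ideals of $R$, $m\ge5$. Then
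$$[H,E(R,J_1),\dots,E(R,J_m)]=[E(R,IJ_1\cdots J_{m-1}),E(R,J_m)],$$
and this group contains $E(R,IJ_1\cdots J_m)$.
\end{The}

\begin{The}\label{T2}
If a subgroup $H\le G(R)$ of level $I$ is normalised by $E(R,J)$, then
$$E(R,IJ^5)\le H\le C(R,I).$$
\end{The}

\begin{proof}
Apply Theorem~\ref{T1} with $J_1=\dots=J_5=J$. The commutator on its left hand side lies in $H$.
\end{proof}

Iteration gives $f(d)=(5^d-1)/4$ for all our groups. This is not the true order of growth, and neither is the bound in Theorem~\ref{C}. Put $k_d=2^d-1$ if $2\in R^*$. Otherwise put
$$k_0=0,\qquad k_1=1,\qquad k_{d+1}=2k_d+k_{d-1}+2 .$$
In the second case the sequence is $1,4,11,28,69,\dots$ The numbers $k_d+1$ are then Pell numbers, and $k_d$ grows like $(1+\sqrt2)^d$. The next two theorems are the main results of the paper.

\begin{The}\label{T3}
Let $H=H_d\unlhd\dots\unlhd H_1\unlhd H_0$, where $d\ge1$ and $E(R)\le H_0\le G(R)$. Let $I$ be the level of $H$, and let $n=\dim\Gad$. Then
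$$E\big(R,I^{10nk_d}\big)\le H\le C(R,I).$$
\end{The}

\begin{The}\label{T4}
Let $G$ be a Chevalley group over a field $\kappa$, subject to \textup{(*)}. Put $R=\kappa[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$ and $I=(x_1,x_2,\dots)$. For every $d\ge1$ the group $G(R)$ has a subnormal subgroup of defect at most $d$ and level $I$ which does not contain $E(R,I^{k_d-1})$.
\end{The}

Thus, for each root system, the optimal exponent lies between $k_d$ and $10nk_d$. For $\GL(n,R)$, Theorem~\ref{T2} is weaker than Theorem~\ref{C}, while Theorem~\ref{T3} is stronger as soon as $d$ exceeds a fixed multiple of $\log n$.

The proofs involve no matrix calculations and no case analysis of Tits indices. To find unipotents in $H$, we carry over to polynomial rings the idea behind the simplicity proofs of Iwasawa and Tits \cite{Tits64}. If $H$ moves a parabolic subgroup to an opposite one, then a large quotient group is generated by one unipotent radical, and so is nilpotent. To pass from local rings to $R$ we use dilation in the style of Quillen and Suslin, and Stepanov's generic element \cite{St}. All exponents are then read off from the Lie algebra. There a degeneration shows that a single long root element is the worst case, up to the factor $10n$.

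In \S\,\ref{s1} we collect the preliminary facts and state the Main Lemma, a form of Theorem~\ref{T2} with no control over the power of $J$. It is proved in \S\,\ref{s2}. In \S\,\ref{s3} we deduce Theorem~\ref{T1}, and in \S\,\ref{s4} we prove Theorems~\ref{T3} and~\ref{T4}. Some remaining questions are stated in \S\,\ref{s5}.

\section{Notation and preliminary facts}\label{s1}

\subsection{Notation}
We write ${}^xy=xyx^{-1}$ and $[x,y]={}^xy\cdot y^{-1}$. Multiple commutators are left normed. We often use the identities
$$[x,yz]=[x,y]\cdot{}^y[x,z],\qquad [xy,z]={}^x[y,z]\cdot[x,z].$$

The map from the simply connected cover of the derived group to $G$ is $\Gad$-equivariant and identifies unipotent radicals. So it maps relative elementary subgroups onto relative elementary subgroups. We may therefore assume that $G$ is \emph{simply connected}, provided that we allow $H$ to be a subgroup of $\Gad(R)$ acting on $G(R)$. Elements of $G(R)$ act through their images in $\Gad(R)$. The level of a single element is a finitely generated ideal. We write $E(R,s)$ for $E(R,sR)$.

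Let $\g$ and $\gad$ be the Lie algebras of $G$ and $\Gad$. There is a bracket $\gad\times\g\to\g$. The \emph{coordinates} of an element of $\gad\otimes V$ are its images in $V$ under the linear forms on $\gad$. For $I^2\subseteq J\subseteq I$, the group $G(R,I)/G(R,J)$ embeds in $\g\otimes I/J$, and likewise for $\Gad$. We call the image of an element its \emph{class}. The commutator morphism $\Gad\times G\to G$ is trivial on both axes. Its Taylor expansion gives
\begin{equation}\label{e1}
[\Gad(R,I),G(R,J)]\le G(R,IJ),
\end{equation}
and shows that, modulo $IJ(I+J)$, the class of a commutator is the bracket of the classes.

For an ideal $I$ that splits off, such as $tR[t]\unlhd R[t]$, the group $E(R,I)$ is the intersection of $E(R)$ with $G(R,I)$. In general $E(R,I)$ is the image of the group of this kind attached to the ideal $0\times I$ of $R\times_{R/I}R$. So Theorem~\ref{A} implies, by the usual argument, that $E(R,I)$ is independent of $P^\pm$, is invariant under $\Gad(R)$, and satisfies
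\begin{equation}\label{e2}
[\Gad(R,I),E(R)]\le E(R,I).
\end{equation}

\subsection{Relative roots}
We recall some facts from \cite{PS}, see also \cite{SS}. Split $R$ into finitely many direct factors, which is harmless. Then there is a split torus $S\le\Gad$ whose centraliser is the Levi subgroup $P^+\cap P^-$. Its non-zero weights on $\g$ are the \emph{relative roots}. They span $X^*(S)\otimes\mathbb R$, and the weight spaces $\g_\gamma$ have constant rank. We fix a cocharacter $\lambda$ of $S$ which is positive on the roots of $U^+$.

For each relative root $\gamma$ there is an $S$-equivariant embedding $X_\gamma$ of the vector bundle $\g_\gamma$ into $G$, tangent to the inclusion $\g_\gamma\subset\g$. The product of the $X_\gamma$ over the roots of $U^\pm$, taken in any order, is an isomorphism onto $U^\pm$. Moreover,
\begin{align}
X_\gamma(v)X_\gamma(w)&=X_\gamma(v+w)\prod_{i>1}X_{i\gamma}\big(q_i(v,w)\big),\label{e3}\\
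[X_\gamma(v),X_\delta(w)]&=\prod_{i,j>0}X_{i\gamma+j\delta}\big(N_{ij}(v,w)\big).\label{e4}
\end{align}
Here $q_i$ is homogeneous of degree $i$. In \eqref{e4} the roots $\gamma,\delta$ are linearly independent, $N_{ij}$ has bidegree $(i,j)$, and $N_{11}(v,w)=[v,w]$. By equivariance, $\Ad X_\gamma(v)$ equals $1+\ad v$ plus operators of weights $i\gamma$, $i\ge2$.

Over a local ring the same applies to a minimal parabolic subgroup. Then $S$ is a maximal split torus, of rank $\ge2$ by (*), and all minimal parabolic subgroups are conjugate under the elementary group \cite[Exp.~XXVI]{SGA}.

Let $x_1(t),\dots,x_r(t)$ be the elements $X_\gamma(tv)$, where $v$ runs over a finite generating set of $\g_\gamma$ and $\gamma$ runs over all relative roots. By \eqref{e3} and descending induction on $|\lambda(\gamma)|$, the group $E(R,I)$ is normally generated by the $x_i(a)$, where $a$ runs over any set of additive generators of $I$. In particular, $E(R,I+J)=E(R,I)E(R,J)$.

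Let $\xi\in G(R[G])$ be the generic element, and put
$$z_i(t)={}^{\xi}x_i(t)\in E\big(R[G][t],t\big).$$
For every $R$-algebra $B$ and every $I\unlhd B$, the group $E(B,I)$ is generated by the specialisations of the $z_i(t)$ in which $\xi$ goes to $G(B)$ and $t$ goes to a given set of additive generators of $I$.

\subsection{The Lie algebra}
Over an algebraically closed field, fix a Chevalley basis and let $\beta$ be the highest root. Let $\g=\g^{-2}\oplus\dots\oplus\g^{2}$ be the grading by $\beta^\vee$, so that $\g^{\pm2}$ is spanned by $e_{\pm\beta}$. Let $f\in\gad^*$ be the coefficient of $e_{-\beta}$.

\begin{Lem}\label{L1}
Let $R$ be an algebraically closed field.
\begin{enumerate}
\item[(a)] An ideal or a $G$-submodule of $\g$ which contains a root vector equals $\g$.
\item[(b)] The $G$-conjugates of $f$ span $\gad^*$.
\item[(c)] One has $[\g^{\pm1},\g^{\mp2}]=\g^{\mp1}$, $\ [\g^{\pm1},\g^{\mp1}]=\g^0$, $\ [\g^{\pm1},\g^0]=\g^{\pm1}$ and $[\g^{\pm1},\g^{\pm1}]=\g^{\pm2}$.
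\end{enumerate}
\end{Lem}

\begin{proof}
The structure constants are invertible. Since the rank is at least $2$, one can pass from any root to any other by adding roots one at a time. The root vectors generate $\g$, so (a) follows.

A non-zero $G$-submodule of $\gad$ contains a root vector, because no non-zero element of the Cartan subalgebra of $\gad$ is killed by all roots. Hence it contains $e_{-\beta}$. This proves (b).

In (c), the first and the last equalities follow from the Chevalley relations, and the third from $h_\beta\in\g^0$. The space $\bigoplus_{j\ne0}\big(\g^j+[\g^j,\g^{-j}]\big)$ is an ideal, so it equals $\g$. Finally, $[\g^2,\g^{-2}]\subseteq[\g^1,\g^{-1}]$ by the Jacobi identity.
\end{proof}

\begin{Lem}\label{L2}
\textup{(a)} Let $\mu\neq0$ be a real linear form on $X^*(S)$, and let $\mu(\gamma)=0$. Then $\g_\gamma=\sum_{\mu(\delta)\ne0}[\g_\delta,\g_{\gamma-\delta}]$.

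\textup{(b)} Every $v\in\g$ is the tangent vector at $t=0$ of an element of $E(R[t],t)$. In particular, $E(R,I)$ maps onto $\g\otimes I/I^2$.
\end{Lem}

\begin{proof}
Put $V=\bigoplus_{\mu(\delta)\ne0}\g_\delta$. Then $V+[V,V]$ is an ideal. It equals $\g$ by Lemma~\ref{L1}(a) and Nakayama's lemma, which proves (a).

The tangent vectors in (b) form a $G(R)$-stable submodule containing $\g_\gamma$ for all $\gamma\ne0$. For $v\in\g_\gamma$ and $w\in\g_{-\gamma}$, the zero weight component of $\Ad X_\gamma(v)\,w$ is $[v,w]$. Now apply (a) with $\mu=\lambda$.
\end{proof}

\subsection{Localisation}
The next lemma is a version of Tits's lemma \cite{Tits76} and of the conjugation calculus in \cite{PS}.

\begin{Lem}\label{L3}
Let $A$ be a local $R$-algebra, and let $Q^\pm$ be opposite proper parabolic subgroups of $G_A$. There is an $N$ such that, for every $A$-algebra $B$,
$$E\big(B[t],t^N\big)\le\big\langle U_{Q^+}(tB[t]),\,U_{Q^-}(tB[t])\big\rangle .$$
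\end{Lem}

\begin{proof}
Use the relative roots of a maximal split torus $S$ such that $Q^\pm$ are defined by a cocharacter $\mu_0$ of $S$. Let $\Gamma_k$ be generated by all $X_\gamma(t^kv)$, where $v\in\g_\gamma\otimes B[t]$. For a linear form $\mu\ne0$, let $\Gamma_k^\mu$ be generated by those with $\mu(\gamma)\ne0$.

We claim that $\Gamma_{2k}\le\Gamma_k^\mu$. Let $\mu(\gamma)=0$, and assume by induction that the claim holds for the generators attached to the roots $i\gamma$, $i>1$. Let $v\in\g_\delta\otimes B[t]$ and $w\in\g_{\gamma-\delta}\otimes B[t]$, where $\mu(\delta)\neq0$. Expand $[X_\delta(t^kv),X_{\gamma-\delta}(t^kw)]$ by \eqref{e4}. The factors with $i\ne j$ lie in $\Gamma_k^\mu$, and so do those with $i=j>1$. Hence $X_\gamma(t^{2k}[v,w])\in\Gamma_k^\mu$. Lemma~\ref{L2}(a) and \eqref{e3} now give the claim.

Since $S$ has rank $\ge2$, each root $\gamma$ is killed by some $\mu\ne0$. By \eqref{e4}, conjugation by a root element $X_\gamma(v)$ maps $\Gamma_k^\mu$ into itself. Hence it maps $\Gamma_{2k}$ into $\Gamma_k$.

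Any $x(t)\in E(B[t],t)$ is a product of conjugates of elements of $\Gamma_1$ by products of at most $l$ root elements, for some $l$. Therefore $x(t^N)\in\Gamma_2\le\Gamma_1^{\mu_0}$ for all $N\ge2^{l+1}$. Apply this to the finitely many elements $z_i(tu)$ over $A[G][u]$, and specialise.
\end{proof}

\begin{Lem}\label{L4}
Let $\p$ be a prime of $R$, let $B$ be an $R$-algebra, and let $x(t)\in E(B_\p[t],t)$. There is an $s\in R\setminus\p$ such that $x(st)$ lifts to $E(B[t],t)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L3}, $x(u^Nt)$ is a product of elements of $U^\pm(uB_\p[t,u])$. Substitute for $u$ a common denominator of their coordinates. We get a lift $y(t)\in E(B[t])$, and we replace it by $y(t)y(0)^{-1}$.
\end{proof}

Also, two elements of $G(B[t],t)$ which agree over $B_\p[t]$ become equal after a substitution $t\mapsto st$ with $s\notin\p$. We refer to this remark together with Lemma~\ref{L4} as \emph{dilation}.

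\begin{Lem}\label{L5}
For all ideals $I,J\unlhd R$ one has
$$E(R,IJ)\le[E(R,I),E(R,J)]=[\Gad(R,I),E(R,J)].$$
\end{Lem}

\begin{proof}
Fix a prime $\p$, and put $B=R[G]_\p[t,u]$. Take the relative roots over $R_\p$. By Lemma~\ref{L2}(a), there are independent roots $\gamma,\delta$ and vectors $v\in\g_\gamma$, $w\in\g_\delta$ such that $[v,w]$ is unimodular. Formula \eqref{e4} shows that the level of $[X_\gamma(tv),X_\delta(uw)]$ contains $tu$. By Theorem~\ref{B}, the normal subgroup $[E(B,t),E(B,u)]$ contains all $z_i(tu)$.

By dilation in $t$ and in $u$, there is an $r\notin\p$ such that all $z_i(rtu)$ lie in the corresponding commutator subgroup over $R[G][t,u]$. Specialising, we get $E(R,rIJ)\le[E(R,I),E(R,J)]$. The elements $r$ with this last property form an ideal which lies in no prime. This proves the inclusion.

In particular, $E(R,J)=[E(R),E(R,J)]$. The equality now follows from the three subgroup lemma, as in \cite{You}. Indeed, by \eqref{e1} and \eqref{e2},
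\begin{align*}
[\Gad(R,I),E(R),E(R,J)]&\le[E(R,I),E(R,J)],\\
[\Gad(R,I),E(R,J),E(R)]&\le E(R,IJ).\qedhere
\end{align*}
\end{proof}

We can now state the key step.

\begin{Mainlem}
Let $g\in\Gad(R)$ have level $I$, and let $s\in R$. Then the group $K=[\langle g\rangle,E(R,s)]$ contains $E(R,s^MI)$ for some $M$.
\end{Mainlem}

\section{Proof of the Main Lemma}\label{s2}

Note that $K$ is normal in $E(R,s)$. We shall use the following dichotomy twice. Let $\p$ be a prime with $s\notin\p$, let $\kappa$ be its residue field, and let $\bar E$ be the image of $E(R,s)$ in $G(\kappa)$. If $\kappa$ is finite, then $\bar E=E(\kappa)$. If $\kappa$ is infinite, then $\bar E$ is Zariski dense in $G_\kappa$, since its closure contains $U^\pm_\kappa$.

\smallskip
$\bullet$ \emph{Step 1: $K$ contains $E(R,s^MI^M)$ for some $M$.}

Let $\mathfrak a$ be the largest ideal with $E(R,\mathfrak a)\le K$. Since $I$ is finitely generated, it suffices to show that a prime $\p\not\supseteq sI$ does not contain $\mathfrak a$. Let $D\le\Gad(R)$ be generated by the conjugates of $g$ under $E(R,s)$. It acts trivially on $E(R,s)/K$.

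Let $Q$ be a minimal parabolic subgroup over $R_\p$. We claim that ${}^hQ$ is opposite to $Q$ for some $h\in D$. This is an open condition on the image of $h$ in $\Gad_\kappa$, and it is satisfied by some element of $E(\kappa)$. The image of $D$ in $\Gad(\kappa)$ is non-trivial and is normalised by $\bar E$. If $\kappa$ is finite, it contains the image of $E(\kappa)$ by Theorem~\ref{B}. If $\kappa$ is infinite, its closure is normal in the simple group $\Gad(\bar\kappa)$, so it is dense. This proves the claim.

Put $B=R[G]_\p[u]$ and
$$U=U_Q(tB[t]),\qquad \Gamma=\langle U,{}^hU\rangle,\qquad \Delta=\langle[h,y]\mid y\in U\rangle.$$
The group $U$ normalises $\Delta$, and $\Gamma=\Delta U$. Since $U$ is nilpotent, some term $\Gamma^{(k)}$ of the derived series lies in $\Delta$. By Lemma~\ref{L3}, $\Gamma$ contains $E(B[t],t^N)$. By Lemma~\ref{L5}, $\Delta$ therefore contains $E(B[t],t^M)$, where $M=2^kN$.

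Thus each $z_i(t^Mu)$ is a product of elements $[h,y]^{\pm1}$ with $y\in E(B[t],t)$. By dilation, there is an $r\notin\p$ such that each $z_i(r^Mt^Mu)$ is such a product over $R[G][u,t]$. Specialise $t$ to $s$, and let $u$ and $\xi$ run over $R$ and $G(R)$. The elements $y$ land in $E(R,s)$, so all the commutators land in $K$. Hence $(rs)^M\in\mathfrak a$, as required.

\smallskip
$\bullet$ \emph{Step 2: a linear statement.}

Put $\cM=\Hom(\gad,\g)$. For $e\in G(R)$, let $\theta(e)\in\cM$ be the differential at $1$ of the map $h\mapsto[h,e]$. Let $\cA$ be the \emph{additive} group generated by all $\theta(e)$, $e\in E(R,s)$. We show that
\begin{equation}\label{e5}
s^N\cM\subseteq\cA\quad\text{for some }N.
\end{equation}
Since $\theta(ee')=\theta(e)+\Ad(e)\theta(e')$, the group $\cA$ is stable under left multiplication by $\Ad E(R,s)$.

First, the $R$-span $R\cA$ contains $s^N\cM$ for some $N$. By Nakayama's lemma and the dichotomy above, it suffices to show that $\theta(E(\kappa))$ spans $\cM$ over a field $\kappa$. Put $V=\gad^*$, and let $B=\kappa\oplus V$ with $V^2=0$. Then $\cM=\g\otimes V=G(B,V)$. The tautological element $y\in\gad\otimes V=\Gad(B,V)$ has level $V$. The span of $\theta(E(\kappa))$ contains the group $[\langle y\rangle,E(B)]$. This group has level $V$, by the first claim of Theorem~\ref{B} for $\Gad$. By the second claim it contains $E(B,V)$, which is $\cM$ by Lemma~\ref{L2}(b).

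Next, let $\nu$ be the largest weight of $\lambda$ on $\g$, and let $\z^{\pm}$ be the weight spaces of weights $\pm\nu$. Take $v_i\in\g_{\gamma_i}$, where $\lambda(\gamma_i)>0$ and $\lambda(\gamma_1)+\dots+\lambda(\gamma_k)=2\nu$. Operators of weight greater than $2\nu$ vanish on $\g$. Hence
$$\prod_{i=1}^k\big(\Ad X_{\gamma_i}(c_iv_i)-1\big)=c_1\cdots c_k\,\psi,\qquad\text{where }\psi=\ad v_1\cdots\ad v_k .$$
Taking $c_i\in sR$, we get $s^{2\nu}R\,\psi\cA\subseteq\cA$. So $s^{2\nu+N}\psi\cM\subseteq\cA$, and the same holds for all conjugates of $\psi$ under $G(R)$.

It remains to see that the images of these conjugates span $\g$. By Lemma~\ref{L1}(a), the ideal generated by $\z^-$ is $\g$. This ideal is obtained from $\z^-$ by applying only operators $\ad v$ of positive weight. So the images of the operators $\psi$ span $\z^+$. Finally, $\z^+$ generates $\g$ as an $E(R)$-module. Indeed, modulo a maximal ideal this is Theorem~\ref{B} over the dual numbers. This proves \eqref{e5}.

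\smallskip
$\bullet$ \emph{Step 3: removing the powers of $I$.}

It suffices to prove the Main Lemma over $R'=R[t]$ with $s=t$, and then to specialise $t$. So let $K=[\langle g\rangle,E(R',t)]$, where $g\in\Gad(R)$.

Let $y\in\gad\otimes I/I^2$ be the class of $g$. Its coordinates generate $I/I^2$, so $\cM y=\g\otimes I/I^2$. For $e\in E(R',t^M)$, the commutator $[g,e]$ lies in $K\cap G(R',t^MI)$, and its class modulo $t^MI^2$ is $\theta(e)y$. Apply \eqref{e5} to the element $t^M$ of $R'$. We find that for every $M\ge1$ there is an $M'\ge M$ with
\begin{equation}\label{e6}
G(R',t^{M'}I)\le K\cdot G(R',t^MI^2).
\end{equation}

Suppose that $E(R',t^MI^{k+1})\le K$ for some $k\ge1$. Take the commutator of \eqref{e6} with the group $E(R',tI^{k-1})$, which normalises $K$. By Lemma~\ref{L5} and \eqref{e1},
$$E(R',t^{M'+1}I^k)\le K\cdot G(R',t^MI^{k+1}).$$
Take one more commutator, with $E(R',t)$. By Lemma~\ref{L5} and \eqref{e2},
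$$E(R',t^{M'+2}I^k)\le K\cdot E(R',t^MI^{k+1})=K.$$
Starting from Step 1 and descending on $k$, we obtain the Main Lemma. \qed

\section{The commutator formula for arbitrary subgroups}\label{s3}

In this section we prove Theorem~\ref{T1}. The number $5$ comes from the next two lemmas. Let $M_k\subseteq\cM=\g\otimes\gad^*$ be spanned by the maps $y\mapsto[v_k,\dots,[v_1,y]\dots]$, where $v_i\in\g$. It is a $G$-submodule.

\begin{Lem}\label{L6}
Let $R$ be an algebraically closed field. Then $e_\beta\otimes f\in M_3$, and $M_4+e\otimes\gad^*=\cM$ for every root vector $e$.
\end{Lem}

\begin{proof}
We first show that $M_3$ contains $(\g^1+\g^2)\otimes f$. If the characteristic is not $2$, this follows from $(\ad e_\beta)^2=-2\,e_\beta\otimes f$ and $[\g,e_\beta]\supseteq\g^1+\g^2$.

In characteristic $2$ the system $\Phi$ is simply laced. Let $e_\alpha\in\g^1$, and let $f'$ be the coefficient of $e_{-\alpha}$. Then
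$$\ad e_\alpha\,\ad e_\beta=e_\alpha\otimes f+e_\beta\otimes f'\in M_2 .$$
Composing with $\ad h_\beta$ gives $e_\alpha\otimes f$. Composing with $\ad e_{\beta-\alpha}$ gives $e_\beta\otimes f$.

By Lemma~\ref{L1}(c), $M_4$ now contains $\g^j\otimes f$ for all $j\ge-1$. By Lemma~\ref{L1}(b), the $G$-module $\cM/M_4$ is generated by the image of $e_{-\beta}\otimes f$. This image is fixed by the Borel subgroup, hence by $G$. So $G$ acts trivially on $\cM/M_4$. It follows that the image of $e\otimes\gad^*$ does not change when $e$ is replaced by a conjugate. These conjugates span $\g$.
\end{proof}

\begin{Lem}\label{L7}
Let $g\in\Gad(R)$ have level $I$. Put $W_0=(\Ad g-1)\g$ and $W_{k+1}=[\g,W_k]$. Then $W_3+I\z=I\g$ for every $G(R)$-conjugate $\z$ of $\z^+$ or $\z^-$. For $k\le2$, the coordinates of the image of $W_k$ in $\gad$ generate $I$.
\end{Lem}

\begin{proof}
By Nakayama's lemma, we may check the equality in $\g\otimes I/\m I$ for each maximal ideal $\m$, after extending scalars to the algebraic closure of $R/\m$. There $\z$ contains a root vector, for a suitable maximal torus.

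Suppose that $I\subseteq\m$. Modulo $\m I$, the element $g$ has a class $y\in\gad\otimes I/\m I$, whose coordinates span $I/\m I$. The module $W_3$ becomes $M_4y$, and Lemma~\ref{L6} applies.

Suppose that $I\not\subseteq\m$. Then $\Ad g$ is a non-trivial automorphism of the perfect Lie algebra $\g$ over the residue field. So $W_0$ is not central, and it contains a vector with non-zero image $w$ in $\gad$. By Lemma~\ref{L6}, $W_3$ contains $f({}^{h^{-1}}w)\cdot{}^he_\beta$ for all $h\in G$. By Lemma~\ref{L1}(b), the coefficient is non-zero on a dense open set. Hence $W_3$ becomes all of $\g$.

For the last claim, let $I'\subseteq I$ be generated by the coordinates in question. Then $W_3\subseteq I'\g$, so $I\g=I'\g+I\z$. Since $\g/\z$ is projective of positive rank, $I'=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $K_0=H$, $K_j=[K_{j-1},E(R,J_j)]$ and $I_j=IJ_1\cdots J_j$. By \eqref{e1}, $K_j\le G(R,I_j)$ for $j\ge1$. So the inclusion from left to right follows from Lemma~\ref{L5}, as does the last claim of the theorem. The same lemma reduces the opposite inclusion to the case $m=5$.

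The right hand side is additive in each ideal. We may therefore assume that $H=\langle g\rangle$ and that all $J_j$ are principal. By specialisation, we may assume further that $R=R_0[t_1,\dots,t_5]$, $g\in\Gad(R_0)$ and $J_j=t_jR$. Put $\n_j=(t_1,\dots,t_j)$, and let $W_k$ be the modules of Lemma~\ref{L7} over $R$.

Let $v_1,\dots,v_j$ be elements of the Lie algebra over $R_0$. Choose $y_i(t)\in E(R_0[t],t)$ with tangent vector $v_i$. For $c\in R$, the element
$$[g,y_1(ct_1),y_2(t_2),\dots,y_j(t_j)]$$
lies in $K_j\cap G(R,cI_j)$. Its class modulo $cI_j\n_j$ is
$$\pm\, ct_1\cdots t_j\,[v_j,\dots,[v_2,(\Ad g-1)v_1]\dots].$$
Thus, for every $k\ge0$,
\begin{equation}\label{e7}
\begin{gathered}
\text{the classes of elements of }K_j\cap G(R,I_j\n_j^k)\text{ modulo }I_j\n_j^{k+1}\\
\text{include all of }\ t_1\cdots t_j\,\n_j^k\,W_{j-1}.
\end{gathered}
\end{equation}

We show by induction on $j\le4$ that $E(R,I_j\n_j^M)\le K_j$ for some $M$, and that $K_j$ has level $I_j$ if $j\le3$. The level $I_{j-1}$ of $K_{j-1}$ is the sum of the levels of finitely many of its elements. So the Main Lemma gives $E(R,I_{j-1}t_j^M)\le K_j$. If $j>1$, the induction hypothesis and Lemma~\ref{L5} give $E(R,I_j\n_{j-1}^M)\le K_j$. Together these prove the first claim, with a larger $M$. The level of $K_j$ thus contains $I_j\n_j^M$. For $j\le 3$ it equals $I_j$ modulo $I_j\n_j$, by \eqref{e7} and Lemma~\ref{L7}. Hence it equals $I_j$.

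Put $\n=\n_4$, and fix $M$ with $E(R,I_4\n^M)\le K_4$. Let $U$ be an $E(R)$-conjugate of $U^+$ or $U^-$. Let $Z\le U$ be the vector group whose Lie algebra is the corresponding conjugate $\z$ of $\z^\pm$. It is central in $U$.

By \eqref{e7} and Lemma~\ref{L7}, for every $k$ we have
$$G(R,I_4\n^k)\subseteq K_4\cdot G(R,I_4\n^{k+1})\cdot Z(R).$$
So every $x\in G(R,I_4)$ can be written as $x=x'x''z$, where $x'\in K_4$, $x''\in G(R,I_4\n^M)$ and $z\in Z(R)$. For $u\in U(t_5R)$ we get
$$[x,u]=[x'x'',u]={}^{x'}[x'',u]\cdot[x',u].$$
The second factor lies in $K_5$. By Lemma~\ref{L5}, the first lies in the normal subgroup $[E(R,I_4\n^M),E(R,t_5)]$, which is contained in $K_5$.

As $U$ varies, these elements $u$ generate $E(R,t_5)$, and this group normalises $K_5$. Hence $[G(R,I_4),E(R,t_5)]\le K_5$, as required.
\end{proof}

\section{Growth of the exponent for subnormal subgroups}\label{s4}

If $2\in R^*$, put $a_j=b_j=2^j-1$. Otherwise put $a_1=b_1=1$ and
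$$b_{j+1}=a_j+b_j+1,\qquad a_{j+1}=a_j+2b_j+1.$$
In both cases $a_j=k_j$, $\ b_j\le a_j\le2b_j$, and $b_{j+1}=a_j+b_j+1$.

Let $\cR=\bigoplus_{k\ge0}\cR_k$ be a commutative graded $R$-algebra, and let $\cR_+$ be its part of positive degree. Let $Y$ be a subset of $\gad\otimes\cR_1$ whose coordinates generate $\cR$ as an $R$-algebra. Put $L_1=\g\otimes\cR_+$. Let $L_{j+1}$ be the additive span of the elements
$$[l_r,\dots,[l_1,y]\dots],\qquad r\ge1,\quad l_i\in L_j,\quad y\in Y .$$
Each $L_j$ is a graded $\cR$-submodule of $\g\otimes\cR$.

\begin{Lem}\label{L8}
The module $L_j$ contains $\g\otimes\cR_k$ for all $k\ge5nk_j$.
\end{Lem}

\begin{proof}
Any element of $\g\otimes\cR_k$ involves the coordinates of only finitely many $y\in Y$. So we may assume that $Y$ is finite, and then each $\cR_k$ is a finitely generated $R$-module. By Nakayama's lemma, we may assume that $R$ is an algebraically closed field. We keep the sequences $a_j,b_j$ attached to the original ring.

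Let $\vv\unlhd\cR$ be generated by the elements $f(y)$, $y\in Y$. Each $y\in Y$ equals $e_{-\beta}\otimes f(y)$ plus terms of higher $\beta^\vee$-weight. Say that $L_j$ \emph{reaches weight $w$ at depth $k$} if
$$\g^w\otimes\vv^k\subseteq L_j+\bigoplus_{i>w}\g^i\otimes\cR .$$
The term of lowest weight in a bracket is the bracket of the terms of lowest weight. So weights and depths both add under brackets, and $Y$ contributes weight $-2$ and depth $1$.

We claim that $L_j$ reaches the weights $-2,-1,0,1$ at depth $b_j$, and the weight $2$ at depth $a_j$. This is clear for $j=1$. For the induction step we use Lemma~\ref{L1}(c) and the inclusions $[L_j,Y]\subseteq L_{j+1}$ and $[L_j,L_{j+1}]\subseteq L_{j+1}$.

\smallskip
$\bullet$ Since $[\g^1,\g^{-2}]=\g^{-1}$, the module $L_{j+1}$ reaches weight $-1$ at depth $b_j+1$.

$\bullet$ Bracketing this with the weights $-1,0,1,2$ of $L_j$, it reaches the weights $-2,-1,0,1$ at depth $a_j+b_j+1=b_{j+1}$.

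$\bullet$ Since $[\g^1,\g^1]=\g^2$, it reaches weight $2$ at depth $b_{j+1}+b_j=a_j+2b_j+1$.

$\bullet$ If $2$ is invertible, the identity $[e_\beta,[e_\beta,e_{-\beta}]]=-2e_\beta$ shows that it reaches weight $2$ already at depth $2a_j+1$.
\smallskip

This proves the claim. In particular, $L_j$ reaches all five weights at depth $k_j$. Thus multiplication by $\vv^{k_j}$ moves each step of the weight filtration on $(\g\otimes\cR)/L_j$ into the next one. Hence $\g\otimes\vv^{5k_j}\subseteq L_j$.

The same argument applies to every conjugate of $f$. By Lemma~\ref{L1}(b), some $n$ conjugates form a basis of $\gad^*$. The corresponding ideals satisfy $\vv_1+\dots+\vv_n=\cR_+$. Therefore
$$\cR_+^{5nk_j}\subseteq\vv_1^{5k_j}+\dots+\vv_n^{5k_j},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $F_j$ be the preimage of $H_j$ in the elementary subgroup of the simply connected group. From now on $G$ denotes that group. Then
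$$F_0=E(R),\qquad F_{j+1}\unlhd F_j,\qquad [H,F_j]\le F_{j+1}\qquad(j<d).$$
We have to show that $E(R,I^{10nk_d})\le F_d$.

Suppose that $E(R,I^m)\le F_j$. Theorem~\ref{T1}, with all five ideals equal to $I^m$, gives $E(R,I^{5m+1})\le F_{j+1}$. So $E(R,I)\le F_1$, which settles the case $d=1$. We also get $E(R,I^M)\le F_d$ for some $M$.

Let $\cR=\bigoplus_{k\ge0}I^k/I^{k+1}$, and let $Y$ be the set of classes of the elements of $H$ in $\gad\otimes I/I^2$. Since $I$ is the level of $H$, the coordinates of $Y$ generate $\cR$.

Every element of $L_j$ of degree $k$ is the class of an element of $F_j\cap G(R,I^k)$. For $j=1$ this is Lemma~\ref{L2}(b). For larger $j$ it follows by induction, since brackets of classes are classes of commutators.

Put $m_j=5nk_j$. Lemma~\ref{L8} and successive approximation give
$$E(R,I^{m_j})\le F_j\cdot\big(G(R,I^M)\cap E(R)\big)\qquad(1\le j\le d).$$
By \eqref{e2}, the last factor is central in $E(R)$ modulo $E(R,I^M)$. So, for $d\ge2$, Lemma~\ref{L5} yields
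\begin{align*}
E(R,I^{m_d+m_{d-1}})&\le[E(R,I^{m_d}),E(R,I^{m_{d-1}})]\\
&\le[F_d,F_{d-1}]\cdot E(R,I^M)\le F_d .
\end{align*}
It remains to note that $m_d+m_{d-1}\le10nk_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Here $\g$ is the Lie algebra of the simply connected group over $\kappa$, and $x_{\pm\beta}(r)$ are the usual root unipotents. Put $H_0=G(R)$. Let $H_{j+1}$ be the normal closure in $H_j$ of the elements $x_\beta(x_1),x_\beta(x_2),\dots$ Then $H_d$ is subnormal of defect at most $d$, and its level is $I$.

For $j\ge1$ put
$$\mathfrak l_j=(\g^0+\g^1+\g^2)\otimes R+\g^{-1}\otimes I^{b_j}+\g^{-2}\otimes I^{a_j}.$$
This is a Lie subalgebra, because $b_j\le a_j\le2b_j$. Let $\Lambda_j\subseteq\g\otimes R$ be the $\mathfrak l_j$-submodule generated by $Re_\beta$. Put $\Lambda_0=\g\otimes R$.

The line $Re_\beta$ is stable under $(\g^0+\g^1+\g^2)\otimes R$. So $\Lambda_j$ is spanned over $R$ by the results of applying elements of $\g^{-1}\otimes I^{b_j}$ and $\g^{-2}\otimes I^{a_j}$ repeatedly to $e_\beta$. We count the steps.

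\smallskip
$\bullet$ The component of $\Lambda_j$ of weight $0$ has coefficients in $I^{a_j}$.

$\bullet$ The component of weight $-1$ has coefficients in $I^{a_j+b_j}$.

$\bullet$ The component of weight $-2$ has coefficients in $I^{2a_j}$. In characteristic $2$ they even lie in $I^{a_j+2b_j}$, because two steps of weight $-2$ give $(\ad e_{-\beta})^2e_\beta=0$.
\smallskip

In either case $I\Lambda_j\subseteq\mathfrak l_{j+1}$. This also holds for $j=0$.

We show by induction that $H_j$ preserves $\Lambda_j$. The group $H_{j+1}$ is generated by the elements ${}^hx_\beta(\pm x_i)$, $h\in H_j$. Since $x_i^2=0$, such an element acts on $\g\otimes R$ as $1\pm\ad(x_i\cdot{}^he_\beta)$. Here $x_i\cdot{}^he_\beta\in I\Lambda_j\subseteq\mathfrak l_{j+1}$. So this element preserves $\Lambda_{j+1}$.

Now suppose that $x_{-\beta}(r)\in H_d$. Then $\Ad x_{-\beta}(r)\,e_\beta\in\Lambda_d$. The weight zero component of this vector is $-rh_\beta$, and $h_\beta\neq0$ in $\g$. Hence $r\in I^{k_d}$. But $I^{k_d-1}\ne I^{k_d}$, so $H_d$ does not contain $E(R,I^{k_d-1})$.
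\end{proof}

\section{Final remarks}\label{s5}

Theorem~\ref{T3} characterises the subnormal subgroups of $E(R)$. They are exactly the subgroups $H\le E(R)$ such that $E(R,I^k)\le H\le C(R,I)$ for some ideal $I$ and some $k\ge1$. Indeed, by \eqref{e1} and \eqref{e2} the group $\big(C(R,I)\cap E(R)\big)/E(R,I^k)$ is nilpotent, so all its subgroups are subnormal.

Three questions are left open. First, our upper and lower bounds differ by the factor $10\dim\Gad$. We do not know the best growth rate for bounds that are uniform in the rank. Second, the proof of Theorem~\ref{T4} uses an ideal with many generators of square zero. We do not know whether the rate $1+\sqrt2$ can occur over a fixed Noetherian ring. Third, we have not treated non-invertible structure constants, where levels are no longer single ideals.

\end{document}
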